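# Polynomial-time algorithms for equations over finite groups of Fitting length two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under the exponential time hypothesis, equations over a finite group $G$ cannot be solved in polynomial time if $G$ has Fitting length at least three. For Fitting length two, earlier algorithms either need $G/\mathrm{Fit}(G)$ to be abelian or depend on the unproved constant degree hypothesis. We give unconditional deterministic algorithms beyond this limit. Identities can be checked in polynomial time whenever $G/\mathrm{Fit}(G)$ is generated by abelian normal subgroups, for instance when it has nilpotency class two. The same holds for satisfiability if $|G|$ has at most two prime divisors. Every group of Fitting length two embeds into a group for which both problems are in P. Finally, under the randomized exponential time hypothesis, efficient identity checking for *all* groups of Fitting length two is equivalent to the constant degree hypothesis for prime moduli.

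## 1 Introduction

Fix a finite group $G$. An expression is a word in constants from $G$, variables and their inverses. The problem EQN-SAT$(G)$ asks whether a given expression takes the value $1$ for some assignment, and EQN-ID$(G)$ asks whether it does so for all assignments. Goldmann and Russell [GR02] placed EQN-SAT in P for nilpotent groups and proved it NP-complete for non-solvable ones.

For solvable groups, Weiß [W20] and Idziak, Kawałek and Krzaczkowski [IKK20] obtained the first lower bounds, assuming the exponential time hypothesis (ETH). Their joint work [IKKW22a] extends these to every group of Fitting length at least three. This leaves Fitting length two, which [W20] poses as a direction for further research.

To our knowledge, all unconditional algorithms so far concern groups with $G/\mathrm{Fit}(G)$ abelian. Beyond that there are randomized algorithms [IKKW22b, IKK25] that rely on the *constant degree hypothesis* (CDH), a circuit lower bound conjectured in 1990 [BST90].

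**Contribution.** Call a group *biprimary* if its order has at most two prime divisors. Our main result uses no hypothesis.

**Theorem A.** *Let $G$ be a finite group generated by biprimary normal subgroups whose derived subgroups are nilpotent. Then EQN-SAT$(G)$ and EQN-ID$(G)$ are in P.*

**Corollary B.** *Suppose that $G/\mathrm{Fit}(G)$ is generated by abelian normal subgroups. This holds if it has nilpotency class at most two or is a direct product of unitriangular groups. Then EQN-ID$(G)$ is in P. If $G$ is biprimary, EQN-SAT$(G)$ is in P as well.*

Examples are $(C_3\times C_3)\rtimes D_4$ and $(C_3\times C_3)\rtimes Q_8$, of order 72. Since every $p$-group embeds into a unitriangular group, we can determine exactly which groups occur inside tractable ones.

**Corollary C.** *Every group of Fitting length at most two is a subgroup of a finite group for which EQN-SAT and EQN-ID are in P. Under ETH, no other group is a subgroup of a finite group for which either problem is in P.*

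Thus Fitting length at least three is the only obstruction to tractability that passes from a group to all groups containing it. Next we identify what is needed for the remaining groups. Here rETH is the randomized version of ETH.

**Theorem D.** *Consider the following statements.*

- *(a) CDH holds for prime moduli.*
- *(b) EQN-ID$(G)$ is in coRP for every $G$ of Fitting length at most two.*
- *(c) EQN-SAT$(G)$ is in RP for every biprimary $G$ of Fitting length at most two.*

*Then (a) implies (b) and (c). Under rETH, all three are equivalent.*

That the full CDH implies (b) is shown in [IKK25]. The implication to (c) gives a dichotomy for groups of order $p^aq^b$: under rETH and CDH, EQN-SAT is in RP exactly for Fitting length at most two.

We also give an unconditional randomized satisfiability algorithm for $\mathrm{MOD}_p\circ\mathrm{MOD}_2\circ\mathrm{AND}_2$ circuits, the first case in which CDH is open. With it we settle identity checking for all small groups.

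**Corollary E.** *Let $|G|<784$. If $G$ has Fitting length at most two, then EQN-ID$(G)$ is in coRP. Under rETH the converse holds.*

We do not prove CDH, and we do not classify EQN-SAT for all groups with three or more prime divisors.

**General approach.** The conditional algorithms reduce equations to programs. Programs over $G$ simulate programs over every subgroup of $G$, and this is how CDH enters. Equations offer more freedom, because every variable ranges over the whole group.

We use this freedom by moving all variables along a single element $g$, that is, by substituting $u_jg^{t_j}v_j$ for the $j$-th variable. The expression becomes a program over the normal closure of $g$, which can be far simpler than $G$. In a group of class two, for example, this closure is abelian, so all commutator terms between variables disappear.

For each $g$ we construct a small set of exponent vectors $t$ that contains a solution whenever one exists. The set does not depend on the $u_j$ and $v_j$, so we can treat the generators of $G$ one after another. The main difficulty is to satisfy conditions in two different characteristics simultaneously and deterministically (Lemma 12).

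**Outline.** Section 2 fixes notation. Section 3 studies programs, Section 4 proves Theorem A, and Section 5 derives the other results.

**Related work on equations.** Algorithms for particular non-nilpotent groups appear in [BL04, HS06, H15]. Földvári and Horváth [FH20] treat EQN-SAT for semidirect products of a $p$-group and an abelian group, and EQN-ID for semidirect products of a nilpotent and an abelian group.

Under rETH and CDH, [IKKW22b] classifies program satisfiability and determines EQN-SAT for a wide class of groups. It also contains unconditional algorithms in special cases. For the dihedral group of order 30, EQN-SAT is not in P under ETH [IKK22], so "biprimary" cannot be dropped from Corollary B or Theorem D(c). For the status of CDH see [GT00, KW25, KS26].

## 2 Preliminaries

**Groups.** All groups are finite. We write $\mathrm{Fit}(G)$, $O_p(G)$ and $O_{p'}(G)$ for the largest normal subgroups that are nilpotent, a $p$-group, and of order prime to $p$, respectively. A group has Fitting length at most two if and only if $G/\mathrm{Fit}(G)$ is nilpotent. Non-solvable groups have infinite Fitting length.

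The group of upper unitriangular matrices is $\mathrm{UT}_m(\mathbb F_r)$, and $D_4=\mathrm{UT}_3(\mathbb F_2)$ is dihedral of order eight. We use the following standard fact: if $P$ is a normal $p$-subgroup of $N$, the kernel of $\mathbb F_p[N]\to\mathbb F_p[N/P]$ is a nilpotent ideal.

**Equations and programs.** An input expression $\alpha$ has length $\ell\ge2$ and variables $X_1,\dots,X_n$, with $n\le\ell$. "Bounded" means bounded in terms of the fixed group. Since $\alpha$ is an identity if and only if no $\alpha h^{-1}$ with $h\neq1$ is satisfiable, an algorithm for EQN-SAT yields one for EQN-ID.

A Boolean program over $G$ is a product of factors, each of which selects one of two given elements of $G$ according to one input bit. ProgramSAT$(G)$ asks whether such a product can equal $1$. We write $[\,\cdot\,]$ around a condition for its $0/1$ indicator.

**Lower bounds.** By the sparsification lemma [IPZ01], ETH implies that for some $\varepsilon>0$, 3SAT with $M$ clauses has no $O(2^{\varepsilon M})$-time algorithm. The same holds for randomized algorithms under rETH.

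**Theorem 1** ([GR02, HLMS07], [IKKW22a, Theorem 1]). *If $G$ has Fitting length at least three, then under ETH neither EQN-SAT$(G)$ nor EQN-ID$(G)$ is in P.*

The proofs are deterministic reductions, so under rETH they also exclude RP and coRP.

**The constant degree hypothesis.** Let $p\ne r$ be primes and let $\omega$ be a primitive $r$-th root of unity over $\mathbb F_p$. A *phase sum* of degree $d$ and size $s$ is a function
$$y\mapsto\sum_{i=1}^s c_i\,\omega^{Q_i(y)},\qquad c_i\in\mathbb F_p(\omega),\quad Q_i\in\mathbb F_r[y_1,\dots,y_k],\quad \deg Q_i\le d .$$

**Hypothesis 2** (CDH for prime moduli). *For all $p\neq r$ and $d\ge1$ there is $c>0$ such that, for all $k\geq1$, every phase sum of degree $d$ that equals $[y=0]$ on $\{0,1\}^k$ has size at least $2^{ck}$.*

This restates the usual conjecture that $\mathrm{MOD}_p\circ\mathrm{MOD}_r\circ\mathrm{AND}_d$ circuits (output gate first) need size $2^{\Omega(k)}$ for AND. Indeed, a circuit of size $s$ expands into a phase sum of size $s^{O(1)}$. Conversely, an $\mathbb F_p$-linear map $\mathbb F_p(\omega)\to\mathbb F_p$ fixing $1$ turns a Boolean-valued phase sum into a circuit of size $O(sk^d)$.

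**Polynomials and characters.** Let $e$ be a power of the prime $r$, and put $\mathbb Z_e=\mathbb Z/e\mathbb Z$. A function $Q\colon\mathbb Z_e^n\to\mathbb F_r$ has *degree at most $D$* if its lift to $\mathbb Z^n$ is the reduction modulo $r$ of an integer-valued rational polynomial of degree at most $D$. In that case all differences of order $D+1$ vanish:
$$\sum_{J\subseteq\{1,\dots,D+1\}}(-1)^{|J|}\,Q\Big(t+\sum_{i\in J}w_i\Big)=0\qquad\text{for all }t,w_1,\dots,w_{D+1}.\tag{1}$$
Moreover, for any $t$ and any $n\times k$ matrix $W$ over $\mathbb Z_e$, the function $y\mapsto Q(t+Wy)$ agrees on $\{0,1\}^k$ with a polynomial over $\mathbb F_r$ of degree at most $D$. This is because the coefficients of its multilinear interpolation are iterated differences.

Let $\zeta$ be a primitive $e$-th root of unity over $\mathbb F_p$. The *characters* of $\mathbb Z_e^n$ are the maps $t\mapsto\zeta^{v\cdot t}$, and $v$ is called the *frequency*. A function $\mathbb Z_e^n\to\mathbb F_p(\zeta)$ is *$s$-sparse* if it is a linear combination of at most $s$ characters. Distinct characters of any abelian group are linearly independent. A function that factors through a quotient of $\mathbb Z_e^n$ of order $s$ is $s$-sparse.

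## 3 Programs along one element

Let $g\in G$ have order $e>1$, a power of the prime $r$. Call $g$ *admissible* if it lies in a biprimary normal subgroup of Fitting length at most two. Call $g$ *linear* if it lies in a biprimary normal subgroup with nilpotent derived subgroup. Linear elements are admissible.

**Lemma 3.** *Let $g$ be admissible and let $N$ be its normal closure. Then $N=P\rtimes R$, where $R$ is an $r$-group and $P$ is a possibly trivial $p$-group for a prime $p\ne r$. If $g$ is linear, then $R/O_r(N)$ is abelian.*

*Proof.* The group $N/\mathrm{Fit}(N)$ is nilpotent and generated by $r$-elements, so it is an $r$-group. Hence a Sylow $p$-subgroup $P$ of $N$ lies in $\mathrm{Fit}(N)$ and is normal. Let $R$ be a Sylow $r$-subgroup. If $N'$ is nilpotent, its Sylow $r$-subgroup is normal in $N$ and contains $R'$. So $R'\le O_r(N)$. ∎

A *$g$-program* of length $m$ is a function
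$$\pi\colon\mathbb Z_e^n\to N,\qquad \pi(t)=a_1^{t_{j_1}}\cdots a_m^{t_{j_m}},$$
where each $a_i$ is conjugate in $G$ to $g$ or $g^{-1}$.

**Lemma 4.** *For every expression $\alpha$ of length $\ell$ and all $u_j,v_j\in G$, there are a $g$-program $\pi$ of length at most $\ell$ and $h\in G$ such that*
$$\alpha(u_1g^{t_1}v_1,\dots,u_ng^{t_n}v_n)=1\iff\pi(t)=h .$$

*Proof.* Move all constants to the right using $u\,a^t=(uau^{-1})^t\,u$. ∎

The next two lemmas are versions of the analysis of programs by Barrington, Straubing and Thérien [BST90].

**Lemma 5.** *For every $r$-group $R$ there is $D$ with the following property. If $h,a_1,\dots,a_m\in R$ and all $a_i^e=1$, then $t\mapsto[a_1^{t_{j_1}}\cdots a_m^{t_{j_m}}=h]\in\mathbb F_r$ has degree at most $D$.*

*Proof.* Choose $D$ with $I^{D+1}=0$, where $I$ is the augmentation ideal of $\mathbb F_r[R]$. In this algebra $a^t=\sum_k\binom tk(a-1)^k$. After multiplying out, only products $\prod_i\binom{t_{j_i}}{k_i}$ with $\sum_ik_i\le D$ survive. The indicator is the coefficient of $h$. ∎

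**Lemma 6.** *Let $N=P\rtimes R$ with $P$ a $p$-group, let $x\mapsto\bar x$ be the projection onto $R$, and let $h\in N$. There are $L\in\mathbb N$ and functions $\theta_k\colon N^k\times R^{k+1}\to\mathbb F_p$ such that, for all $m$ and $x_1,\dots,x_m\in N$,*
$$[x_1\cdots x_m=h]=\sum_{k<L}\ \sum_{i_1<\dots<i_k}\theta_k(x_{i_1},\dots,x_{i_k},y_0,\dots,y_k).$$
*Here $y_\nu$ is the ordered product of the $\bar x_i$ with $i_\nu<i<i_{\nu+1}$, where $i_0=0$ and $i_{k+1}=m+1$.*

*Proof.* The kernel $K$ of $\mathbb F_p[N]\to\mathbb F_p[R]$ satisfies $K^L=0$ for some $L$. Write $x_i=\bar x_i+(x_i-\bar x_i)$ and expand the product. Since $x_i-\bar x_i\in K$, only the terms
$$y_0(x_{i_1}-\bar x_{i_1})y_1\cdots(x_{i_k}-\bar x_{i_k})y_k\qquad(k<L)$$
remain. Let $\theta_k$ be the coefficient of $h$ in such a term. ∎

The sum has at most $(m+1)^L$ terms.

**Proposition 7.** *Let $g$ be linear, let $\pi$ be a $g$-program of length at most $\ell$, and let $h\in N$. There are an $\ell^{O(1)}$-sparse function $F$ and a function $Q\colon\mathbb Z_e^n\to\mathbb F_r$ of bounded degree such that $\pi(t)=h$ if and only if $F(t)\ne0$ and $Q(t)\ne0$.*

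*Proof.* As $P\cap O_r(N)=1$, the equation holds if and only if it holds both modulo $P$ and modulo $O_r(N)$. Let $Q$ be the indicator of the first condition. It has bounded degree by Lemma 5.

Let $F$ be the indicator of the second condition. By Lemma 3, $N/O_r(N)\cong P\rtimes A$ with $A$ abelian. Apply Lemma 6 to this group, taking for $x_i$ the image of $a_i^{t_{j_i}}$. Then $x_i$ is determined by $t_{j_i}$. Since $A$ is abelian, each $y_\nu$ is a homomorphism $\mathbb Z_e^n\to A$. So every summand factors through a homomorphism $\mathbb Z_e^n\to\mathbb Z_e^k\times A^{k+1}$, and is therefore a combination of boundedly many characters. ∎

For admissible elements, CDH takes the place of sparsity. The isolation step below goes back to [VV86], and [IKKW22b] also derives randomized algorithms from lower bounds for AND.

**Proposition 8.** *Assume Hypothesis 2. Let $g$ be admissible and let $\pi$ be a $g$-program of length at most $\ell$. If $\pi(t)=h$ has a solution, then the solutions form at least an $\ell^{-O(1)}$ fraction of $\mathbb Z_e^n$.*

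*Proof.* Apply Lemma 6 to $N=P\rtimes R$. Each summand is a combination of boundedly many products of indicators $[t_j=\tau]$ and $[y_\nu=a]$. By Lemma 5, applied to $\mathbb Z_e$ and to $R$, each such product is a $0/1$-valued function $Q$ of bounded degree. Its value in $\mathbb F_p(\omega)$ is $(\omega^{Q}-1)/(\omega-1)$. Hence $[\pi(t)=h]$ is a combination of $\ell^{O(1)}$ functions $\omega^{Q_i(t)}$ with $Q_i$ of bounded degree.

Let $t^0$ be a solution, $\beta$ the fraction of solutions, and $k=\lfloor\log_2(1/\beta)\rfloor$. We may assume $k\ge1$. Choose a uniformly random $n\times k$ matrix $W$ over $\mathbb Z_e$. For each nonzero $y\in\{0,1\}^k$, the point $t^0+Wy$ is uniform. The expected number of nonzero $y$ giving a solution is thus $(2^k-1)\beta<1$.

So for some $W$ we have $[\pi(t^0+Wy)=h]=[y=0]$ on $\{0,1\}^k$. The left side is a phase sum of bounded degree and size $\ell^{O(1)}$. Hypothesis 2 gives $2^k\le\ell^{O(1)}$, and $\beta>2^{-k-1}$. ∎

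**The quadratic case.** Here we can do without CDH by computing a random Gauss sum instead of evaluating at a random point. Bravyi and Gosset [BG16] use such sums to estimate norms over $\mathbb C$. Their second-moment argument is not available in characteristic $p$, so we argue by induction.

**Lemma 9.** *Let $p$ be odd, let $f\colon\mathbb F_2^n\to\mathbb F_p$ be nonzero, and let $Q$ be a uniformly random polynomial function on $\mathbb F_2^n$ of degree at most two. Then $\sum_xf(x)(-1)^{Q(x)}\ne0$ with probability at least $\prod_{k=1}^n(1-2^{-k})>1/4$.*

*Proof.* The case $n=0$ is clear, so let $n\ge1$. Linear changes of coordinates preserve the distribution of $Q$. If $f$ has a zero, choose the last basis vector to be the difference between a zero and a non-zero of $f$.

Write $Q(x',x_n)=Q'(x')+x_n\Lambda(x')$. Here $Q'$ is uniform of degree at most two, $\Lambda$ is uniform among the $2^n$ affine functions, and the two are independent. The sum equals $\sum_{x'}f_\Lambda(x')(-1)^{Q'(x')}$, where
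$$f_\Lambda(x')=f(x',0)+(-1)^{\Lambda(x')}f(x',1).$$
If $f$ has a zero, our choice of coordinates makes $f_\Lambda$ nonzero for every $\Lambda$. Otherwise $f_\Lambda=0$ determines $\Lambda$ at every point, so it has probability at most $2^{-n}$. Apply the induction hypothesis to $f_\Lambda$. ∎

**Theorem 10.** *Let $p$ be an odd prime. Satisfiability of $\mathrm{MOD}_p\circ\mathrm{MOD}_2\circ\mathrm{AND}_2$ circuits is in RP. So is ProgramSAT$(P\rtimes D_4)$ for every $p$-group $P$.*

*Proof.* In both cases we write the indicator of acceptance, in polynomial time, as $f=\sum_ic_i(-1)^{Q_i}$ with $c_i\in\mathbb F_p$ and $\deg Q_i\le2$.

For circuits, each $\mathrm{MOD}_2$ gate has the form $(1-(-1)^{Q})/2$. The output is a polynomial of degree at most $p-1$ in their sum, which we multiply out.

For programs, use Lemma 6. Each $x_i$ depends on one input bit, and the matrix entries of $y_\nu\in\mathrm{UT}_3(\mathbb F_2)$ have degree at most two in the input. So each summand is a function of boundedly many quadratic polynomials $w_1,w_2,\dots$. Its Fourier expansion is a combination of the functions $(-1)^{\sum_{i\in J}w_i}$.

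Now choose $Q$ at random and accept if $\sum_ic_i\sum_x(-1)^{Q_i(x)+Q(x)}\ne0$ in $\mathbb F_p$. The inner sums are computable in polynomial time, because zeros of quadratic polynomials over $\mathbb F_2$ can be counted in polynomial time [EK90]. If $f=0$ we never accept. Otherwise we accept with probability greater than $1/4$, by Lemma 9. ∎

## 4 Reducing equations to a polynomial-size search

Let $e=r^b$. For a monic $f\in\mathbb Z_e[Y]$ of degree $k$, put
$$U_f=\big\{(\lambda(1),\lambda(Y),\dots,\lambda(Y^{n-1}))\ \big|\ \lambda\colon\mathbb Z_e[Y]/(f)\to\mathbb Z_e\text{ linear}\big\}.$$
This is a subgroup of $\mathbb Z_e^n$ with at most $e^k$ elements. It consists of linear recurrence sequences, as in the small-bias spaces of [AGHP92].

**Lemma 11.** *Let $T\subseteq\mathbb Z_e^n\setminus\{0\}$ and $r^k>2kn|T|$. There is a monic $f$ of degree $k$ such that every $v\in T$ satisfies $v\cdot u\ne0$ for some $u\in U_f$.*

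*Proof.* For $v\in T$ write $\sum_jv_jY^{j-1}=r^cw(Y)$ with $c<b$, $\deg w<n$ and $w\not\equiv0\pmod r$. Modulo $r$, each $w$ has fewer than $n$ monic irreducible factors. There are at least $r^k/(2k)>n|T|$ monic irreducible polynomials of degree $k$ over $\mathbb F_r$. So one of them divides none of the $w$. Let $f$ be a monic lift of it.

The remainder of each $w$ modulo $f$ then has a unit coefficient. Hence $r^cw\ne0$ in the free module $\mathbb Z_e[Y]/(f)$, and $\lambda(r^cw)\ne0$ for some $\lambda$. This value is $v\cdot u$ for the corresponding $u\in U_f$. ∎

The next lemma handles both characteristics at once. Finding a cube on which one condition holds throughout, in order to apply a degree argument to the other, is reminiscent of [TB98]. The new point is that a single small subgroup serves for every step of a descent.

**Lemma 12.** *Fix $e$ and $D$. Given $n$ and $s$, one can list in time $(2ns)^{O(1)}$ a set $H\subseteq\mathbb Z_e^n$ with the following property. If $F$ is $s$-sparse, $Q$ has degree at most $D$, and $F$ and $Q$ are both nonzero at some point, then they are both nonzero at some point of $H$.*

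*Proof.* Let $k\geq1$ be least with $r^k>2kn\,s^{2^{D+1}}$. Let $H$ consist of all $u+z$, where $u\in U_f$ for some monic $f$ of degree $k$ and $z$ has at most $D$ nonzero entries. Then $|H|\le e^{2k}(en+1)^D$, and $H$ can be listed within the time bound.

Let $S$ be the set of frequencies of $F$, and let $S^*$ be the set of all sums of exactly $2^D$ elements of $S$, with repetitions allowed. Apply Lemma 11 to the nonzero differences of elements of $S^*$. We get a subgroup $U=U_f$ on which distinct elements of $S^*$ define distinct characters.

Call a point *good* if $F$ and $Q$ are both nonzero there. Among all ways of writing a good point as $t=u+z$ with $u\in U$, choose one in which $z$ has the smallest support. Suppose this support has more than $D$ elements. Split $z=z_1+\dots+z_{D+1}$ into nonzero vectors with disjoint supports, and define
$$\Phi(u_1,\dots,u_{D+1})=\prod_{J\subseteq\{1,\dots,D+1\}}F(t_J),\qquad t_J=t+\sum_{i\in J}(u_i-z_i).$$

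As a function on $(\mathbb Z_e^n)^{D+1}$, $\Phi$ is nonzero, since $\Phi(z_1,\dots,z_{D+1})=F(t)^{2^{D+1}}$. Each $u_i$ occurs in exactly $2^D$ factors, so all frequencies of $\Phi$ lie in $(S^*)^{D+1}$. These frequencies define distinct characters of $U^{D+1}$. By linear independence, $\Phi$ does not vanish on $U^{D+1}$.

Fix $u_1,\dots,u_{D+1}\in U$ with $F(t_J)\ne0$ for all $J$. Since $Q(t_\emptyset)\ne0$, equation (1) yields a nonempty $J$ with $Q(t_J)\ne0$. Thus
$$t_J=\Big(u+\sum_{i\in J}u_i\Big)+\sum_{i\notin J}z_i$$
is good, and its second part has smaller support than $z$. This contradiction shows that $t\in H$. ∎

**Proof of Theorem A.** The elements of prime power order in the given normal subgroups are linear and generate $G$. As $G$ is finite, there is a fixed sequence $g_1,\dots,g_m$ of linear elements, with repetitions allowed, such that $G=\langle g_1\rangle\cdots\langle g_m\rangle$. Let $e_\nu$ be the order of $g_\nu$. Every assignment has the form
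$$X_j\mapsto g_1^{t^{(1)}_j}\cdots g_m^{t^{(m)}_j},\qquad t^{(\nu)}\in\mathbb Z_{e_\nu}^n.\tag{2}$$

For each $\nu$, let $H_\nu$ be the set from Lemma 12 for the sparsity and degree bounds that Proposition 7 gives for $g_\nu$-programs of length at most $\ell$. This set depends only on $g_\nu$, $n$ and $\ell$.

Suppose $(t^{(1)},\dots,t^{(m)})$ satisfies $\alpha$. Fix all components except $t^{(\nu)}$. By Lemma 4, the condition on $t^{(\nu)}$ is a solvable equation $\pi(t)=h$ for a $g_\nu$-program $\pi$. By Proposition 7 and Lemma 12, it has a solution in $H_\nu$. Replace $t^{(\nu)}$ by this solution, and do so for $\nu=1,\dots,m$ in turn.

Hence, if $\alpha$ is satisfiable, it has a solution in $H_1\times\dots\times H_m$. This set has polynomial size, and the algorithm tries all its elements. ∎

**Theorem 13.** *Assume Hypothesis 2. If $G$ is generated by biprimary normal subgroups of Fitting length at most two, then EQN-SAT$(G)$ is in RP.*

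*Proof.* Use (2) with admissible $g_\nu$, and let $Z$ be the set of satisfying tuples. By Lemma 4 and Proposition 8, $Z$ has the following property for some $\beta\geq\ell^{-O(1)}$: if all components but one are fixed, the resulting fibre of $Z$ is empty or has density at least $\beta$.

The projection of $Z$ to the first $m-1$ components inherits this property. Also, the density of $Z$ is at least $\beta$ times the density of this projection. By induction, $Z$ is empty or has density at least $\beta^m$. So it suffices to try polynomially many random tuples. ∎

## 5 Consequences

Let $G$ have Fitting length at most two. For each prime $p$ dividing $|G|$, put
$$G_p=G/O_{p'}(G),\qquad P_p=O_p(G_p),\qquad K_p=G_p/P_p .$$
The image of $\mathrm{Fit}(G)$ in $G_p$ is a normal $p$-subgroup, so $K_p$ is a quotient of $G/\mathrm{Fit}(G)$. As $K_p$ is nilpotent and $O_p(K_p)=1$, its order is prime to $p$. By the Schur–Zassenhaus theorem, $G_p=P_p\rtimes K_p$.

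The subgroups $O_{p'}(G)$ intersect trivially. Therefore $G$ embeds into $\prod_pG_p$, and an expression is an identity of $G$ if and only if its image is an identity of every $G_p$.

**Lemma 14.** *Let $P$ be a normal $p$-subgroup of a group $E$.*

1. *If $E/P$ is generated by abelian normal subgroups, then $E$ satisfies the assumption of Theorem A.*
2. *If $E/P$ is nilpotent, then $E$ is generated by biprimary normal subgroups of Fitting length at most two.*

*Proof.* For the first claim, take $P$ and the preimages of the Sylow subgroups of the abelian normal subgroups. They are normal and biprimary, they generate $E$, and their derived subgroups lie in $P$. For the second, take $P$ and the preimages of the Sylow subgroups of $E/P$. ∎

**Proof of Corollary B.** A group generated by abelian normal subgroups is nilpotent by Fitting's theorem, and its quotients are again generated by abelian normal subgroups. So Lemma 14 and Theorem A apply to each $G_p$, which gives EQN-ID$(G)\in$ P. If $G$ is biprimary, Theorem A applies to $G$ itself: use $\mathrm{Fit}(G)$ and the preimages of the abelian normal subgroups of $G/\mathrm{Fit}(G)$.

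It remains to check the examples. If $K$ has class at most two, then $\langle x\rangle K'$ is abelian and normal for every $x\in K$. In a unitriangular group, consider the matrices whose nonzero off-diagonal entries lie in rows $\le i$ and columns $>i$. They form an abelian normal subgroup containing the elementary matrices at position $(i,i+1)$. These subgroups generate the whole group. The property clearly passes to direct products. ∎

**Proof of Corollary C.** Every $r$-group embeds into some $\mathrm{UT}_m(\mathbb F_r)$ by its regular representation. So $K_p$ embeds into a direct product $\widehat K_p$ of unitriangular groups. By the Kaloujnine–Krasner theorem, $G_p$ embeds into the regular wreath product $P_p\wr K_p$, and hence into $P_p\wr\widehat K_p$.

By Lemma 14, the last group satisfies the assumption of Theorem A. So does $\prod_pP_p\wr\widehat K_p$, which contains $G$.

The second statement follows from Theorem 1, because the Fitting length of a group is at least that of any subgroup. ∎

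### 5.1 The role of the constant degree hypothesis

**Proof of Theorem D.** Assume (a). Then (c) is a case of Theorem 13, and (b) follows by applying Lemma 14 and Theorem 13 to each $G_p$.

Now suppose Hypothesis 2 fails for $p,r,d$. We construct a biprimary group $G$ of Fitting length at most two with EQN-ID$(G)\notin$ coRP under rETH. This refutes both (b) and (c). As in [W20], a short representation of AND leads to a fast algorithm for an NP-complete problem.

*The group.* Put $D=3d(r-1)$. Let $B$ be the additive group of $\mathbb F_r[Y]/(Y^{D+1})$, and let $a$ be multiplication by $1+Y$. Then $K=B\rtimes\langle a\rangle$ is an $r$-group, and $z=Y^D\in B$ is central of order $r$.

Let $V$ be the $\mathbb F_p(\omega)[K]$-module induced from the character $z\mapsto\omega$ of $\langle z\rangle$. Since $z$ is central, it acts on $V$ as the scalar $\omega$. Put $G=V\rtimes K$. For $x\in G$, define $t(x)\in\mathbb F_r$ to be $t\bmod r$, where the image of $x$ in $K$ lies in $Ba^t$.

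*Encoding phase sums.* Let $\mu\in B$ be the constant polynomial $1$. Modulo $V$, the left-normed commutator of $\mu,x_1,\dots,x_D$ equals
$$\prod_{i=1}^D\big((1+Y)^{t(x_i)}-1\big)=t(x_1)\cdots t(x_D)\,Y^D\in B .$$
Substituting the constant $a$ for some $x_i$ gives the monomials of lower degree. So for every $Q\in\mathbb F_r[t_1,\dots,t_n]$ of degree at most $D$, there is an expression $w_Q$ of length $O(n^D)$ whose value modulo $V$ is $z^{Q(t(X_1),\dots,t(X_n))}$.

Fix $0\ne v\in V$. The expression $\prod_iw_{Q_i}^{-1}\,(c_iv)\,w_{Q_i}$ then has value $\big(\sum_ic_i\omega^{Q_i(t)}\big)v$. It is an identity if and only if this phase sum vanishes on $\mathbb F_r^n$.

*The reduction.* Let $\varepsilon>0$. By assumption, there are $k$ and a phase sum of degree $d$ and size $s\le2^{\varepsilon k}$ that equals $[y=0]$ on $\{0,1\}^k$.

Given a 3-CNF with $M$ clauses, represent its $j$-th variable by $t_j^{r-1}\in\{0,1\}$. The indicator that a clause is violated has degree at most $3(r-1)$. Split these indicators into blocks of $k$, padding with zeros. Substitute each block into the phase sum and multiply the results.

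This gives a phase sum of degree $D$ and size at most $s^{\lceil M/k\rceil}\le s\,2^{\varepsilon M}$. It vanishes identically if and only if the formula is unsatisfiable. The corresponding expression can be written down in time $2^{\varepsilon M}M^{O(1)}$.

A randomized $O(\ell^C)$-time algorithm for EQN-ID$(G)$ would therefore decide 3SAT in time $2^{C\varepsilon M}M^{O(1)}$. As $G$ does not depend on $\varepsilon$, this contradicts rETH. ∎

### 5.2 Small groups

Horváth [H15] lists groups for which the complexity of EQN-ID was unknown. According to [W20], his extended list contains 2331 groups of order below 768, of which 1559 have Fitting length at least three. Corollary E covers all the others.

**Proof of Corollary E.** The converse statement follows from Theorem 1. For the algorithm, let $G$ have Fitting length at most two. It suffices to treat each $G_p=P\rtimes K$. If $K$ has class at most two, Lemma 14 and Theorem A apply. So assume that a Sylow $r$-subgroup of $K$ has class at least three, and hence order at least $r^4$.

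*Identifying $K$.* The group $K$ acts faithfully on the Frattini quotient $\mathbb F_p^m$ of $P$ [H67, VI.6.5]. Thus $m\ge2$ and $p^m|K|<784$. If $r$ were odd, then $p^m\le9$, and $r^4$ would divide one of the orders $6$, $48$, $168$ of the groups $\mathrm{GL}_m(p)$. This is impossible, so $r=2$ and $p^m\in\{9,25,27\}$.

In each case $|K|=16$. For $p^m=9$ this holds because $|K|$ divides $48$ and is prime to $3$. In the other two cases it holds because $|K|<32$. Hence $K$ is dihedral, generalized quaternion or semidihedral.

Over the algebraic closure, the representation has one faithful constituent of dimension two and at most one further constituent, which has values $\pm1$. On the first, an element of order eight has a trace whose square is $2$, $2$ or $-2$, respectively. This trace lies in $\mathbb F_p$. Neither $2$ nor $-2$ is a square modulo $5$, and $2$ is not a square modulo $3$. Therefore $p=3$ and
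$$K=\langle a,b\mid a^8=b^2=1,\ bab=a^3\rangle .$$

*The algorithm.* We show that EQN-SAT$(G_p)$ is in RP. The subgroup $P\rtimes\langle a\rangle$ is normal and biprimary, and its derived subgroup lies in $P$. Hence $G_p=\langle g_1\rangle\cdots\langle g_q\rangle\langle b\rangle$ with all $g_\nu$ linear.

As in the proof of Theorem A, a satisfiable expression has a solution whose first $q$ exponent vectors lie in an explicit set of polynomial size. For each element of this set, Lemma 4 leaves an equation for a $b$-program. This is a Boolean program over the normal subgroup $P\rtimes\langle a^2,b\rangle\cong P\rtimes D_4$, so Theorem 10 decides it. ∎

## 6 Conclusion

Equations can be solved in polynomial time over groups whose programs are not known to be tractable. As a result, every group of Fitting length two lies inside a tractable group. Under rETH, extending tractability to all groups of Fitting length two is, for identity checking, the same problem as proving CDH for prime moduli.

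Two questions remain apart from CDH itself. The first is whether Theorem 10 can be derandomized, which would give P instead of coRP in Corollary E. The second concerns EQN-SAT when several primes interact. A test case not covered by Theorem 13 is $(C_3\times C_5\times C_7)\rtimes(C_2\times C_2)$, where the three cyclic factors are inverted according to the three nontrivial characters of $C_2\times C_2$.

## References

- [AGHP92] N. Alon, O. Goldreich, J. Håstad, R. Peralta. Simple constructions of almost $k$-wise independent random variables. *Random Structures Algorithms* 3, 1992.
- [BG16] S. Bravyi, D. Gosset. Improved classical simulation of quantum circuits dominated by Clifford gates. *Phys. Rev. Lett.* 116, 2016.
- [BL04] S. Burris, J. Lawrence. Results on the equivalence problem for finite groups. *Algebra Universalis* 52, 2004.
- [BST90] D. A. M. Barrington, H. Straubing, D. Thérien. Non-uniform automata over groups. *Inf. Comput.* 89, 1990.
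- [EK90] A. Ehrenfeucht, M. Karpinski. The computational complexity of (XOR, AND)-counting problems. ICSI technical report, 1990.
- [FH20] A. Földvári, G. Horváth. The complexity of the equation solvability and equivalence problems over finite groups. *Internat. J. Algebra Comput.* 30, 2020.
- [GR02] M. Goldmann, A. Russell. The complexity of solving equations over finite groups. *Inf. Comput.* 178, 2002.
- [GT00] V. Grolmusz, G. Tardos. Lower bounds for (MOD$_p$–MOD$_m$) circuits. *SIAM J. Comput.* 29, 2000.
- [H15] G. Horváth. The complexity of the equivalence and equation solvability problems over meta-Abelian groups. *J. Algebra* 433, 2015.
- [H67] B. Huppert. *Endliche Gruppen I.* Springer, 1967.
- [HLMS07] G. Horváth, J. Lawrence, L. Mérai, C. Szabó. The complexity of the equivalence problem for nonsolvable groups. *Bull. London Math. Soc.* 39, 2007.
- [HS06] G. Horváth, C. Szabó. The complexity of checking identities over finite groups. *Internat. J. Algebra Comput.* 16, 2006.
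- [IKK20] P. M. Idziak, P. Kawałek, J. Krzaczkowski. Intermediate problems in modular circuits satisfiability. LICS 2020.
- [IKK22] P. M. Idziak, P. Kawałek, J. Krzaczkowski. Complexity of modular circuits. LICS 2022.
- [IKK25] P. M. Idziak, P. Kawałek, J. Krzaczkowski. Nonuniform deterministic finite automata over finite algebraic structures. arXiv:2501.12260.
- [IKKW22a] P. M. Idziak, P. Kawałek, J. Krzaczkowski, A. Weiß. Equation satisfiability in solvable groups. arXiv:2010.11788.
- [IKKW22b] P. M. Idziak, P. Kawałek, J. Krzaczkowski, A. Weiß. Satisfiability problems for finite groups. ICALP 2022.
- [IPZ01] R. Impagliazzo, R. Paturi, F. Zane. Which problems have strongly exponential complexity? *J. Comput. Syst. Sci.* 63, 2001.
- [KS26] V. Krishan, J. Sarma. On CC$^0$ lower bounds for AND via torus polynomials. arXiv:2607.10236.
- [KW25] P. Kawałek, A. Weiß. Violating constant degree hypothesis requires breaking symmetry. STACS 2025.
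- [TB98] G. Tardos, D. A. M. Barrington. A lower bound on the MOD 6 degree of the OR function. *Comput. Complexity* 7, 1998.
- [VV86] L. Valiant, V. Vazirani. NP is as easy as detecting unique solutions. *Theoret. Comput. Sci.* 47, 1986.
- [W20] A. Weiß. Hardness of equations over finite solvable groups under the exponential time hypothesis. ICALP 2020; arXiv:2002.10145.
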